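\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\T}{\theta}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\begin{document}

\title[Large deviations for the Hermitian Brownian motion: a short proof]{A short proof of the large deviation principle for the largest eigenvalue of a Hermitian Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
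We give a short proof of the large deviation principle of Donati-Martin and Ma\"\i da for the path of the largest eigenvalue of a Hermitian Brownian motion. An exact formula for the law of this path reduces the result to Schilder's theorem. The fixed-time principle then follows by minimizing the Dirichlet energy above an obstacle.
\end{abstract}

\maketitle

\section{Introduction}

The Hermitian Brownian motion, introduced by Dyson \cite{Dy}, is the matrix process whose value at time $1$ is the Gaussian unitary ensemble (GUE). Given independent standard real Brownian motions $\beta_{kl},\beta'_{kl}$, it is the $N\times N$ Hermitian matrix $H_N(t)$ with entries
\[
(H_N)_{kl}=\frac{\beta_{kl}+i\beta'_{kl}}{\sqrt{2N}}\quad (k<l),\qquad (H_N)_{kk}=\frac{\beta_{kk}}{\sqrt N}.
\]
For $t>0$, its spectral measure approaches the semicircle law
\[
d\sigma_t(y)=\frac{1}{2\pi t}\sqrt{(4t-y^2)^+}\,dy
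\]
as $N\to\infty$. We write $\lmax$ for the largest eigenvalue and, for $\T\ge0$, consider the process
\[
\lambda^{\T}_N(t)=\lmax\big(\diag(\T,0,\dots,0)+H_N(t)\big),\qquad 0\le t\le1 .
\]

At a fixed time, a large deviation principle (LDP) in the scale $N$ for the largest eigenvalue of a Gaussian ensemble goes back to Ben Arous, Dembo and Guionnet \cite{BDG}. Rank one deformations were treated by Ma\"\i da \cite{M}. Donati-Martin and Ma\"\i da \cite{DM} then obtained the LDP for the whole path, and our purpose is to give a simpler proof of their theorem.

Let $\cC=C([0,1];\R)$ carry the uniform norm, with open balls $B(\varphi,\delta)$, and set
\[
\cC_\T=\{\varphi\in\cC:\varphi(0)=\T\},\qquad
\cA=\{\varphi\in\cC:\varphi(t)\ge2\sqrt t\ \text{ for all } t\in[0,1]\}.
\]
For $t>0$ and $x\ge2\sqrt t$, the Stieltjes transform of $\sigma_t$ is
\begin{equation}\label{defb}
b(t,x)=\int\frac{d\sigma_t(y)}{x-y}=\frac{x-\sqrt{x^2-4t}}{2t}.
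\end{equation}
We define $I:\cC\to[0,+\infty]$ by
\[
I(\varphi)=\begin{cases}
\displaystyle\frac12\int_0^1\big(\dot\varphi(t)-b(t,\varphi(t))\big)^2dt&\text{if $\varphi\in\cA$ is absolutely continuous,}\\[2mm]
+\infty&\text{otherwise.}
\end{cases}
\]

\begin{theorem}[Donati-Martin and Ma\"\i da]\label{main}
For every $\T\ge0$, the sequence $(\lambda_N^\T)$ satisfies the LDP in $\cC_\T$, in the scale $N$, with good rate function $I_\T=I|_{\cC_\T}$.
\end{theorem}

The proof also gives quick access to the fixed-time result of \cite{BDG,M}, in the corrected form given in \cite{DM}. We state it using the logarithmic potential
\[
U(x)=\int\ln(x-y)\,d\sigma_1(y),
\]
which is finite and continuous on $[2,+\infty)$.

\begin{theorem}\label{fixed}
For every $\T\ge0$, the sequence $(\lambda^\T_N(1))$ satisfies the LDP in the scale $N$ with a good rate function $K_\T$. It is infinite on $(-\infty,2)$, and at $x=a+1/a$, with $0<a\le1$, it equals
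\[
K_\T(x)=\begin{cases}
\displaystyle\int_2^x\sqrt{z^2-4}\,dz&\text{if }\T<a,\\[3mm]
\frac12(x-\T)^2-U(x)+\ln\T&\text{if }\T\ge a.
\end{cases}
\]
\end{theorem}

\begin{remark}
Both theorems concern Hermitian matrices, and our argument uses this through the harmonicity of the Vandermonde determinant. We do not treat the real symmetric variant mentioned in a remark of \cite{DM}.
\end{remark}

The proof in \cite{DM} works with the stochastic differential equation of the largest eigenvalue, whose drift is singular when the second eigenvalue comes close. For the lower bound, it proves a law of large numbers for a tilted system, with the help of a comparison of particle systems. For the upper bound, it limits the number of outliers, locates a gap among them on each interval of a time grid, and builds exponential martingales from the eigenvalues above the gap. It relies on large deviation estimates for the spectral measure process \cite{CDG} and for several extreme eigenvalues at a fixed time \cite{BGM}.

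We need none of these steps or estimates. For $\T>0$, the law of $\lambda_N^\T$ is exactly that of a scalar Brownian motion, killed when it meets the spectrum of an \emph{independent} matrix Brownian motion of size $N-1$, and weighted by the characteristic polynomial of that matrix \emph{at time $1$ only} (Proposition \ref{formula}). The Brownian motion contributes its Dirichlet energy, the killing gives the constraint $\varphi\in\cA$, and the weight contributes $\ln\T-U(\varphi(1))$. These contributions add up to $I$ (Lemma \ref{energy}). The case $\T=0$ follows from the deterministic inequality
\begin{equation}\label{weyl}
\lambda_N^0\le\lambda_N^\T\le\lambda_N^0+\T .
\end{equation}

Several ideas come from earlier work. The description of the eigenvalues as a Doob transform is classical, see Grabiner \cite{Gr}. Splitting one particle off the Vandermonde determinant is the method of \cite{BDG} at a fixed time, and our proof is a path version of it. Tassopoulos and Sarkar \cite[Section 4]{TS} use the Doob transform to bound the density of the top path with respect to Wiener measure. Dauvergne \cite{Da} deduces an LDP for the Airy line ensemble from estimates on such a density and Schilder's theorem. The picture of a Brownian path above a frozen obstacle underlies the tangent method \cite{CS,GH}.

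Besides standard stochastic calculus and matrix inequalities, we use four classical facts.
\begin{enumerate}
\item[(F1)] \emph{Dyson's equation} \cite[Theorem 4.3.2]{AGZ}. Let $H'$ be an $n\times n$ principal submatrix of $H_N$, and let $x_1>\dots>x_n$. The ordered eigenvalues $\Lambda=(\Lambda_1,\dots,\Lambda_n)$ of $\diag(x)+H'$ almost surely never collide, and for some independent standard Brownian motions $B_i$,
\[
d\Lambda_i=\frac{dB_i}{\sqrt N}+\frac1N\sum_{j\ne i}\frac{dt}{\Lambda_i-\Lambda_j}.
\]
\item[(F2)] \emph{Schilder's theorem} \cite[Theorem 5.2.3 and Exercise 4.1.10]{DZ}. Set $S(\varphi)=\frac12\int_0^1\dot\varphi^2$ if $\varphi\in\cC$ is absolutely continuous, and $S(\varphi)=+\infty$ otherwise. The sequence $\T+\beta_{11}/\sqrt N$ is exponentially tight and satisfies the LDP in $\cC_\T$, in the scale $N$, with good rate function $S$.
\item[(F3)] \emph{Laws of large numbers for the GUE} \cite[Chapters 2 and 3]{AGZ}. The mean spectral measure of $H_N(1)$ converges weakly to $\sigma_1$, and $\lmax(H_N(1))\to2$ in probability.
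\item[(F4)] \emph{Gaussian concentration} \cite[Section 2.3]{AGZ}. If $Z$ is an $L$-Lipschitz function of a standard Gaussian vector, then $\ln\E e^{Z}\le\E Z+L^2/2$ and $\Var Z\le L^2$.
\end{enumerate}

Section \ref{sec:formula} contains the exact formula and its first consequence, exponential tightness. Section \ref{sec:rf} gives three elementary properties of $I$, the first of which shows that $I_\T$ is a good rate function. The lower and upper bounds, proved in Sections \ref{sec:lower} and \ref{sec:upper}, complete the proof of Theorem \ref{main}. Theorem \ref{fixed} is deduced in Section \ref{sec:contract}.

\section{A change of measure and exponential tightness}\label{sec:formula}

Let $N\ge2$, and let $M$ be obtained from $H_N$ by deleting the first row and column. Omitting $N$ from the notation, we set
\[
W=\T+\frac{\beta_{11}}{\sqrt N},\qquad m(t)=\lmax(M(t)).
\]
The processes $W$ and $M$ are independent. An inequality between paths, such as $W>m$, is meant to hold at every time of $[0,1]$.

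\begin{proposition}\label{formula}
For $\T>0$ and every Borel set $A\subset\cC$,
\begin{equation}\label{key}
\PP(\lambda_N^\T\in A)=\T^{1-N}\,\E\Big[\one_{\{W\in A\}}\,\one_{\{W>m\}}\,\det\big(W(1)-M(1)\big)\Big].
\end{equation}
\end{proposition}

\begin{proof}
We first recall the Doob transform. In the setting of (F1), let $X$ be a Brownian motion in $\R^n$ started at $x$, whose coordinates are independent with variance $t/N$. Let $\Delta_n(y)=\prod_{i<j}(y_i-y_j)$. Then for every measurable $\Psi\ge0$ on paths indexed by $[0,1]$,
\begin{equation}\label{doob}
\E\,\Psi(\Lambda)=\E\Big[\Psi(X)\,\one_{\{X_1>\dots>X_n\}}\,\frac{\Delta_n(X(1))}{\Delta_n(x)}\Big].
\end{equation}
Indeed, $\Delta_n$ is harmonic, because its Laplacian is an antisymmetric polynomial of smaller degree. For large $k$, let $\tau_k$ be the exit time from $\{y:|y|<k,\ y_i-y_{i+1}>1/k\text{ for all }i<n\}$. Then $\Delta_n(X(t\wedge\tau_k))/\Delta_n(x)$ is a bounded positive martingale. By Girsanov's theorem, using it as a density gives $X$ the drift $\frac1N\nabla\ln\Delta_n$ until $\tau_k$. This is the drift in (F1), and it is Lipschitz on the set considered. By uniqueness in law, \eqref{doob} holds with $\Psi\one_{\{\tau_k>1\}}$ in place of $\Psi$. Since the eigenvalues do not collide, monotone convergence as $k\to\infty$ gives \eqref{doob}.

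Now take $\T=x_1>x_2>\dots>x_N>0$ and $D=\diag(x_2,\dots,x_N)$. Let $\Phi\ge0$ be bounded and continuous on $\cC$. Apply \eqref{doob} with $n=N$ to $\Phi(\Lambda_1)$, and write
\[
\Delta_N(y_1,\dots,y_N)=\Delta_{N-1}(y_2,\dots,y_N)\prod_{j\ge2}(y_1-y_j).
\]
Condition on $X_1$, which has the law of $W$, and apply \eqref{doob} with $n=N-1$, from right to left, to $(X_2,\dots,X_N)$. This gives
\[
\E\,\Phi\big(\lmax(\diag(x)+H_N)\big)
=\E\Big[\Phi(W)\,\one_{\{W>\lmax(D+M)\}}\frac{\det(W(1)-D-M(1))}{\det(\T-D)}\Big].
\]
Let $x_2\to0$. The path on the left converges uniformly to $\lambda_N^\T$. On the right, $m\le\lmax(D+M)\le m+x_2$ and the paths are continuous on $[0,1]$, so the indicator converges to $\one_{\{W>m\}}$. The numerator is bounded in absolute value by the integrable variable $(|W(1)|+\T+\|M(1)\|)^{N-1}$. By dominated convergence, the two sides of \eqref{key} are finite measures giving the same integral to every such $\Phi$, so they are equal.
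\end{proof}

The next lemma contains all we need to know about $M$. Its first part is the usual concentration of linear statistics \cite{GZ}.

\begin{lemma}\label{minor}
\begin{enumerate}
\item[(i)] For every Lipschitz function $f:\R\to\R$,
\[
\frac1N\ln\E\, e^{\Tr f(M(1))}\longrightarrow\int f\,d\sigma_1,
\]
and $\frac1N\Tr f(M(1))$ converges in probability to the same limit.
\item[(ii)] For every $\delta>0$, we have $\PP\big(m(t)<2\sqrt t+\delta\text{ for all }t\in[0,1]\big)\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $M(1)$ has the law of $\sqrt{(N-1)/N}\,H_{N-1}(1)$, so the limits in (F3) hold for it. For the Hilbert--Schmidt norm, it is an $N^{-1/2}$-Lipschitz function of a standard Gaussian vector.

(i) Let $f$ be $L$-Lipschitz and $Z=\Tr f(M(1))$. The mean spectral measure of $M(1)$ has second moment at most $1$, so (F3) gives $\E Z/N\to\int f\,d\sigma_1$. By the Cauchy--Schwarz and Hoffman--Wielandt inequalities, $Z$ is an $L$-Lipschitz function of the Gaussian vector. Jensen's inequality and (F4) give $\E Z\le\ln\E e^Z\le\E Z+L^2/2$ and $\Var Z\le L^2$. Both claims follow.

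(ii) Since $m(1)\to2$ in probability and $\Var m(1)\le1/N$, we have $\E|m(1)-2|\to0$. Choose $0=t_0<\dots<t_k=1$ with $2\sqrt{t_i}-2\sqrt{t_{i-1}}\le\delta/2$. As $\lmax$ is convex, $m$ is a submartingale. By Doob's inequality and Brownian scaling, the complement of the event in (ii) has probability at most
\[
\sum_{i=1}^k\PP\Big(\sup_{t\le t_i}m(t)\ge2\sqrt{t_i}+\frac\delta2\Big)\le\frac{2k}{\delta}\,\E(m(1)-2)^+\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proposition}\label{tight}
For $\T>0$, the sequence $(\lambda_N^\T)$ is exponentially tight in $\cC_\T$.
\end{proposition}

\begin{proof}
Since $|w-y|\le e^{|w|+|y|}$, the determinant in \eqref{key} is at most $e^{N|W(1)|+\Tr|M(1)|}$ in absolute value. We have $\E e^{2N|W(1)|}\le2e^{2N(\T+1)}$, and $\E e^{2\Tr|M(1)|}=e^{O(N)}$ by Lemma \ref{minor}(i). Independence and the Cauchy--Schwarz inequality give
\[
\PP(\lambda_N^\T\in A)\le C^N\,\PP(W\in A)^{1/2},
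\]
with $C$ depending only on $\T$. The claim follows from the exponential tightness of $W$.
\end{proof}

\section{Some properties of the rate function}\label{sec:rf}

Formula \eqref{defb} shows that $b=b(t,x)$ satisfies
\begin{equation}\label{propb}
0<b=\frac{2}{x+\sqrt{x^2-4t}}\le\frac2x\le\frac1{\sqrt t},\qquad tb^2-xb+1=0.
\end{equation}

\begin{lemma}\label{good}
The function $I$ is lower semicontinuous on $\cC$, and for every $L<\infty$ the set $\{\varphi:\varphi(0)\le L,\ I(\varphi)\le L\}$ is compact.
\end{lemma}

\begin{proof}
On the closed set $\cA$ we have $I=S\circ\Gamma$, where $\Gamma\varphi=\varphi-\int_0^\cdot b(t,\varphi(t))\,dt$. The map $\Gamma:\cA\to\cC$ is continuous by \eqref{propb} and dominated convergence. Since $S$ is lower semicontinuous, so is $I$. If $I(\varphi)\le L$, then $\varphi(0)\ge0$, and the Cauchy--Schwarz inequality and \eqref{propb} give $|\varphi(t)-\varphi(s)|\le(\sqrt{2L}+2)\sqrt{|t-s|}$. Ascoli's theorem concludes.
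\end{proof}

The following identity is the deterministic counterpart of \eqref{key}.

\begin{lemma}\label{energy}
For $\T>0$ and $\varphi\in\cA\cap\cC_\T$,
\begin{equation}\label{IS}
I(\varphi)=S(\varphi)-U(\varphi(1))+\ln\T .
\end{equation}
\end{lemma}

\begin{proof}
Here $\min\varphi>0$, so by \eqref{propb} the functions $b_\varepsilon(t)=b(t,\varphi(t)+\varepsilon)$ are bounded uniformly in $\varepsilon\ge0$. In particular, both sides of \eqref{IS} are infinite if $S(\varphi)$ is. Assume that $S(\varphi)<\infty$.

For $t>0$ and $x>2\sqrt t$, let
\[
u(t,x)=\int\ln(x-y)\,d\sigma_t(y)=\tfrac12\ln t+U(x/\sqrt t).
\]
Then $\partial_xu=b$ and, by \eqref{propb}, $\partial_tu=(1-xb)/(2t)=-b^2/2$. For $\varepsilon>0$, the function $u(t,\varphi(t)+\varepsilon)$ tends to $\ln(\T+\varepsilon)$ as $t\to0$, so the chain rule gives
\[
U(\varphi(1)+\varepsilon)-\ln(\T+\varepsilon)=\int_0^1\Big(b_\varepsilon\dot\varphi-\frac12b_\varepsilon^2\Big)dt .
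\]
As $\varepsilon\to0$, the right-hand side tends to $S(\varphi)-I(\varphi)$ by dominated convergence.
\end{proof}

To compare different starting points, we use the tangent lines to the curve $2\sqrt t$, namely $\ell_a(t)=a+t/a$ for $a>0$. They satisfy
\begin{equation}\label{tangent}
\ell_a(t)-2\sqrt t=\frac{(a-\sqrt t)^2}{a},\qquad b(t,\ell_a(t))=\min\Big(\frac1a,\frac at\Big).
\end{equation}
In particular, following $\ell_a$ costs nothing until time $a^2$.

\begin{lemma}\label{lift}
Let $\varphi\in\cA\cap\cC_0$ and $0<\T\le1$. There is $\varphi_\T\in\cA\cap\cC_\T$ such that
\[
\|\varphi_\T-\varphi\|_\infty\le\T,\qquad \varphi_\T(1)=\varphi(1),\qquad I(\varphi_\T)\le I(\varphi).
\]
\end{lemma}

\begin{proof}
We have $\ell_\T(0)>\varphi(0)$ and $\ell_\T(\T^2)=2\T\le\varphi(\T^2)$, so $\ell_\T$ first meets $\varphi$ at a time $\tau\le\T^2$. Let $\varphi_\T$ equal $\ell_\T$ on $[0,\tau]$ and $\varphi$ on $[\tau,1]$. On $[0,\tau]$, \eqref{tangent} shows that the integrand of $I(\varphi_\T)$ vanishes and that $0\le\ell_\T(t)-\varphi(t)\le\ell_\T(t)-2\sqrt t\le\T$.
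\end{proof}

\section{The lower bound}\label{sec:lower}

In this section and the next, we compare the determinant in \eqref{key} with a linear statistic by means of the Lipschitz functions $f_{x,\delta}(y)=\ln\max(x-y,\delta)$, where $\delta>0$. Note that
\begin{equation}\label{trunc}
\int f_{x,\delta}\,d\sigma_1=U(x)\qquad\text{if }x\ge2+\delta.
\end{equation}

\begin{proposition}\label{lower}
Let $\T\ge0$, let $O$ be open in $\cC_\T$, and let $\varphi\in O$ satisfy $I(\varphi)<\infty$. Then
\[
\liminf_{N\to\infty}\frac1N\ln\PP(\lambda_N^\T\in O)\ge-I(\varphi).
\]
\end{proposition}

\begin{proof}[Proof for $\T>0$]
For small $\varepsilon>0$, the path $\varphi(t)+\varepsilon t$ belongs to $O$, and by \eqref{IS} its rate tends to $I(\varphi)$ as $\varepsilon\to0$. We may therefore assume that $\varphi(t)>2\sqrt t$ on $[0,1]$. Take $\delta>0$ so small that $\varphi(t)\ge2\sqrt t+3\delta$ on $[0,1]$ and $B(\varphi,\delta)\cap\cC_\T\subset O$. Set $x=\varphi(1)-\delta$ and
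\[
G_N=\big\{m(t)<2\sqrt t+\delta\text{ for all }t\in[0,1]\big\}\cap\big\{\Tr f_{x,\delta}(M(1))\ge N(U(x)-\delta)\big\}.
\]
This event is independent of $W$, and $\PP(G_N)\to1$ by Lemma \ref{minor} and \eqref{trunc}.

On $G_N\cap\{W\in B(\varphi,\delta)\}$ we have $W>m$, and every eigenvalue $y$ of $M(1)$ satisfies $W(1)-y>x-y>\delta$. The determinant in \eqref{key} is thus at least $\exp\Tr f_{x,\delta}(M(1))$ there, so
\[
\PP(\lambda_N^\T\in O)\ge\T^{1-N}\,e^{N(U(x)-\delta)}\,\PP(G_N)\,\PP(W\in B(\varphi,\delta)).
\]
By Schilder's theorem,
\[
\liminf_{N\to\infty}\frac1N\ln\PP(\lambda_N^\T\in O)\ge-\ln\T+U(\varphi(1)-\delta)-\delta-S(\varphi).
\]
By \eqref{IS}, the right-hand side tends to $-I(\varphi)$ as $\delta\to0$.
\end{proof}

\begin{proof}[Proof for $\T=0$]
Choose $0<\eta\le1$ with $B(\varphi,3\eta)\cap\cC_0\subset O$, and let $\varphi_\eta$ be given by Lemma \ref{lift}. By \eqref{weyl},
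\[
\PP(\lambda_N^0\in O)\ge\PP\big(\lambda_N^\eta\in B(\varphi_\eta,\eta)\big).
\]
The case already proved gives the lower bound $-I(\varphi_\eta)\ge-I(\varphi)$.
\end{proof}

\section{The upper bound}\label{sec:upper}

\begin{proposition}\label{upper}
Let $\T\ge0$ and let $F$ be closed in $\cC_\T$. Then
\[
\limsup_{N\to\infty}\frac1N\ln\PP(\lambda_N^\T\in F)\le-\inf_FI.
\]
\end{proposition}

\begin{proof}[Proof for $\T>0$]
By Proposition \ref{tight} we may assume that $F$ is compact. Covering $F$ by finitely many balls, it is then enough to prove that for every $\varphi\in\cC_\T$,
\begin{equation}\label{local}
\lim_{\delta\to0}\limsup_{N\to\infty}\frac1N\ln\PP\big(\lambda_N^\T\in B(\varphi,\delta)\big)\le-I(\varphi).
\end{equation}

Suppose first that $\varphi\in\cA$, and set $x=\varphi(1)+\delta\ge2+\delta$. If $W\in B(\varphi,\delta)$ and $W>m$, then every eigenvalue $y$ of $M(1)$ satisfies $0<W(1)-y<x-y$. By \eqref{key} and independence,
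\[
\PP\big(\lambda_N^\T\in B(\varphi,\delta)\big)\le\T^{1-N}\,\PP(W\in B(\varphi,\delta))\,\E\, e^{\Tr f_{x,\delta}(M(1))}.
\]
Schilder's theorem, Lemma \ref{minor}(i) and \eqref{trunc} bound the upper limit in \eqref{local} by
\[
-\ln\T-\inf\{S(\psi):\|\psi-\varphi\|_\infty\le\delta\}+U(\varphi(1)+\delta).
\]
As $\delta\to0$, this tends to $-I(\varphi)$, by the lower semicontinuity of $S$ and \eqref{IS}.

Suppose now that $\varphi\notin\cA$. As in \cite{BDG,DM}, we use that the whole spectrum would have to deviate. There are $s\in(0,1]$ and $x<2$ such that $\varphi(s)+\delta\le x\sqrt s$ for all small $\delta$. Since $M$ is a principal submatrix of $\diag(\T,0,\dots,0)+H_N$, we have $m\le\lambda_N^\T$. Put $g(y)=(y-x)^+$. By scaling, for every $R>0$,
\[
\PP\big(\lambda_N^\T\in B(\varphi,\delta)\big)\le\PP(m(1)\le x)\le\E\, e^{-R\Tr g(M(1))}.
\]
By Lemma \ref{minor}(i), the upper limit in \eqref{local} is at most $-R\int g\,d\sigma_1$. The integral is positive and $R$ is arbitrary, so this limit is $-\infty$.
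\end{proof}

\begin{proof}[Proof for $\T=0$]
Write $-c=\limsup_N\frac1N\ln\PP(\lambda_N^0\in F)$. We may assume that $c<\infty$. For $\eta>0$, let $F_\eta$ be the closed set of paths in $\cC_\eta$ at distance at most $\eta$ from $F$. By \eqref{weyl}, $\PP(\lambda_N^0\in F)\le\PP(\lambda_N^\eta\in F_\eta)$, so the case already proved gives $\inf_{F_\eta}I\le c$. Choose $\psi_\eta\in F_\eta$ with $I(\psi_\eta)\le c+\eta$. By Lemma \ref{good}, these paths converge along a sequence $\eta\to0$ to some $\psi$ with $I(\psi)\le c$. Since $F$ is closed, $\psi\in F$, and hence $\inf_FI\le c$.
\end{proof}

Lemma \ref{good} and Propositions \ref{lower} and \ref{upper} prove Theorem \ref{main}.

\section{Contraction principle}\label{sec:contract}

The optimal paths below are those found in \cite{DM}. With \eqref{IS}, their optimality is a consequence of the convexity of $S$.

\begin{proof}[Proof of Theorem \ref{fixed}]
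By the contraction principle \cite[Theorem 4.2.1]{DZ}, $\lambda_N^\T(1)$ satisfies the LDP with good rate function
\[
K_\T(x)=\inf\{I(\psi):\psi\in\cA,\ \psi(0)=\T,\ \psi(1)=x\},
\]
which is infinite for $x<2$. Let $x=a+1/a=\ell_a(1)$ with $0<a\le1$. When $\T>0$, by \eqref{IS}, minimizing $I$ over these paths amounts to minimizing $S$.

If $\T\ge a$, the segment from $(0,\T)$ to $(1,x)$ lies above $\ell_a$, so it belongs to $\cA$. It minimizes $S$, and \eqref{IS} gives the stated value.

If $\T<a$, let $\varphi(t)$ equal $\ell_\T(t)$ on $[0,\T^2)$, $2\sqrt t$ on $[\T^2,a^2]$, and $\ell_a(t)$ on $(a^2,1]$. The first two pieces cost nothing, and by \eqref{tangent},
\[
I(\varphi)=\frac12\int_{a^2}^1\Big(\frac1a-\frac at\Big)^2dt=\frac{a^{-2}-a^2}{2}+2\ln a=\int_2^x\sqrt{z^2-4}\,dz.
\]
It remains to see that $\varphi$ is optimal. For $\T>0$, the derivative $\dot\varphi$ is Lipschitz. If $\psi\in\cA$ has the same endpoints and $S(\psi)<\infty$, convexity and an integration by parts give
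\[
S(\psi)-S(\varphi)\ge\int_0^1\dot\varphi\,(\dot\psi-\dot\varphi)\,dt=\int_{\T^2}^{a^2}\frac{\psi(t)-2\sqrt t}{2t^{3/2}}\,dt\ge0 .
\]
For $\T=0$, Lemma \ref{lift} and the case just treated give $K_0(x)\ge K_{a/2}(x)=I(\varphi)$.
\end{proof}

\begin{thebibliography}{BGM12}

\bibitem[AGZ10]{AGZ} G.~W. Anderson, A.~Guionnet and O.~Zeitouni. \emph{An Introduction to Random Matrices}. Cambridge University Press, 2010.

\bibitem[BDG01]{BDG} G.~Ben Arous, A.~Dembo and A.~Guionnet. Aging of spherical spin glasses. \emph{Probab. Theory Related Fields} 120 (2001), 1--67.

\bibitem[BGM12]{BGM} F.~Benaych-Georges, A.~Guionnet and M.~Ma\"\i da. Large deviations of the extreme eigenvalues of random deformations of matrices. \emph{Probab. Theory Related Fields} 154 (2012), 703--751.

\bibitem[CDG01]{CDG} T.~Cabanal-Duvillard and A.~Guionnet. Large deviations upper bounds for the laws of matrix-valued processes and non-communicative entropies. \emph{Ann. Probab.} 29 (2001), 1205--1261.

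\bibitem[CS16]{CS} F.~Colomo and A.~Sportiello. Arctic curves of the six-vertex model on generic domains: the tangent method. \emph{J. Stat. Phys.} 164 (2016), 1488--1523.

\bibitem[Dau23]{Da} D.~Dauvergne. Wiener densities for the Airy line ensemble. arXiv:2302.00097.

\bibitem[DZ98]{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.

\bibitem[DM12]{DM} C.~Donati-Martin and M.~Ma\"\i da. Large deviations for the largest eigenvalue of an Hermitian Brownian motion. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 9 (2012), 501--530. arXiv:1102.2970.

\bibitem[Dys62]{Dy} F.~J. Dyson. A Brownian-motion model for the eigenvalues of a random matrix. \emph{J. Math. Phys.} 3 (1962), 1191--1198.

\bibitem[GH22]{GH} S.~Ganguly and M.~Hegde. Sharp upper tail behavior of line ensembles via the tangent method. arXiv:2208.08922.

\bibitem[Gra99]{Gr} D.~J. Grabiner. Brownian motion in a Weyl chamber, non-colliding particles, and random matrices. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 35 (1999), 177--204.

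\bibitem[GZ00]{GZ} A.~Guionnet and O.~Zeitouni. Concentration of the spectral measure for large matrices. \emph{Electron. Commun. Probab.} 5 (2000), 119--136.

\bibitem[Mai07]{M} M.~Ma\"\i da. Large deviations for the largest eigenvalue of rank one deformations of Gaussian ensembles. \emph{Electron. J. Probab.} 12 (2007), 1131--1150.

\bibitem[TS25]{TS} P.~Tassopoulos and S.~Sarkar. Radon--Nikodym derivative of inhomogeneous Brownian last passage percolation. arXiv:2509.19414.

\end{thebibliography}

\end{document}
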